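\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BJ}{\operatorname{Op}_{\mathrm{BJ}}}
\newcommand{\OW}{\operatorname{Op}_{\mathrm{W}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Born-Jordan operators with rough symbols]{The Sharp Calder\'on--Vaillancourt Theorem and Lebesgue Symbols for Born-Jordan Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how smooth a bounded symbol on $\R^{2d}$ has to be for its Born-Jordan operator to be bounded on $L^2(\R^d)$. The critical H\"older exponent is $d-1/2$ for $d\ge2$ and $0$ for $d=1$, whereas it is $d$ for Weyl operators. We also show that in every dimension there are exponents $p>2$ for which all symbols in $L^p$ give bounded Born-Jordan operators. This is false for the Weyl rule, by a theorem of Simon. We obtain $p<\infty$ for $d=1$ and $p<8/3$ for $d=2$, and both thresholds are optimal. Equivalently, the Born-Jordan distribution of any signal of finite energy is integrable to a power smaller than $2$.
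\end{abstract}

\maketitle

\section{Introduction}

The rule of Born and Jordan \cite{bj} is the oldest quantization of functions on phase space. The associated time-frequency distribution \cite{cohen} is used in signal analysis because it shows fewer interference terms than the Wigner distribution \cite{bdo,cgn2}. One therefore expects Born-Jordan operators to be bounded under weaker assumptions on the symbol than Weyl operators. In this paper we prove this, and measure the gain, for H\"older and Lebesgue symbols.

For $f,g\in\mathcal S(\R^d)$, the Wigner and Born-Jordan distributions are
\[
W(f,g)(x,\omega)=\int_{\R^d}e^{-2\pi iy\cdot\omega}f(x+\tfrac y2)\overline{g(x-\tfrac y2)}\,dy,\qquad Q(f,g)=W(f,g)*\Theta_\sigma,
\]
where $\Theta_\sigma$ is the symplectic Fourier transform of the Cohen kernel
\begin{equation}\label{theta}
\Theta(v,\xi)=\frac{\sin(\pi v\cdot\xi)}{\pi v\cdot\xi}=\int_{-1/2}^{1/2}e^{2\pi it\,v\cdot\xi}\,dt .
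\end{equation}
The corresponding operators with symbol $a\in\mathcal S'(\R^{2d})$ are given by
\[
\langle\OW(a)f,g\rangle=\langle a,W(g,f)\rangle,\qquad\langle\BJ(a)f,g\rangle=\langle a,Q(g,f)\rangle .
\]

Cordero, de Gosson and Nicola \cite{cgn} proved that convolution with $\Theta_\sigma$ preserves the modulation spaces $M^{p,q}$. Hence the Weyl boundedness results for these classes pass to Born-Jordan operators. De Gosson and Toft \cite{gt} carried out a similar transfer for H\"ormander classes and Schatten properties. It was suggested in \cite{cgn} that a finer analysis of $\Theta$ could lead to weaker sufficient conditions than in the Weyl case. On the other hand, the condition $p\le q'$ was shown there to be necessary. So for bounded symbols the scale $M^{\infty,q}$ cannot go beyond the Sj\"ostrand class $M^{\infty,1}$, and no admissible modulation space contains $L^p$ when $p>2$.

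We work instead in the two classical scales, where the limits of the Weyl rule are known. The first is that of the Calder\'on--Vaillancourt theorem \cite{cv}. Let $C^s=B^s_{\infty,\infty}$ be the H\"older--Zygmund class on $\R^{2d}$. For the Kohn--Nirenberg and Weyl rules, the critical regularity for $L^2$ boundedness is $s=d$; see \cite{boul1,boul2,cm,cordes}. Our main result gives the critical regularity for the Born-Jordan rule in all dimensions.

\begin{theorem}\label{main1}
Let $s_1=0$ and $s_d=d-\frac12$ for $d\ge2$. Then
\begin{equation}\label{cvest}
\|\BJ(a)f\|_{L^2}\lesssim\|a\|_{B^{s_d}_{\infty,1}(\R^{2d})}\|f\|_{L^2}.
\end{equation}
Conversely, there is a bounded symbol $a\in C^{s_d}$ for which $\BJ(a)$ is not bounded on $L^2(\R^d)$. In particular, $\BJ(a)$ is bounded for every $a\in C^s(\R^{2d})$ if and only if $s>s_d$.
\end{theorem}

The second scale is that of Lebesgue spaces. By duality, the two estimates
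\begin{equation}\label{lpest}
\|\BJ(a)f\|_{L^2}\lesssim\|a\|_{L^p}\|f\|_{L^2},\qquad\|Q(f,g)\|_{L^{p'}}\lesssim\|f\|_{L^2}\|g\|_{L^2}
\end{equation}
are equivalent. The range $p\le2$ is settled by the work of Boggiatto, De Donno and Oliaro \cite{bdo}, Stra, Svela and Trapasso \cite{sst}, and Wang \cite{wang}. There \eqref{lpest} holds exactly when $p\ge1$ for $d=1$, $p>1$ for $d=2$, and $p\ge2d/(d+2)$ for $d\ge3$. For Weyl operators, Simon \cite{simon} proved that the analogue of \eqref{lpest} fails for every $p>2$. To our knowledge, \eqref{lpest} was not known for any $p>2$.

\begin{theorem}\label{main2}
Let $2<p\le\infty$. The estimates \eqref{lpest} hold in each of the following cases:
\begin{enumerate}
\item[(i)] $d=1$ and $p<\infty$;
\item[(ii)] $d=2$ and $p<8/3$;
\item[(iii)] $d\ge3$ and $p\le2+4^{-d}/d$.
\end{enumerate}
Conversely, if \eqref{lpest} holds, then $p<\infty$ when $d=1$, and
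\begin{equation}\label{nec}
p\le\frac{4d}{2d-1}\qquad\text{when }d\ge2.
\end{equation}
\end{theorem}

Thus the Born-Jordan distribution of every $f\in L^2(\R)$ belongs to $L^r$ for all $r>1$, and that of every $f\in L^2(\R^2)$ belongs to $L^r$ for $8/5<r<\infty$. The Wigner distribution has no such property for any $r<2$. This is a global form of interference reduction, valid for all signals.

Theorem \ref{main2} leaves open the endpoint $p=8/3$ for $d=2$. For $d\ge3$ there is a gap between (iii) and \eqref{nec}, and we expect \eqref{nec} to give the true threshold.

For $d\geq 2$ the proofs use the concentration of $\Theta$ near the cone $v\cdot\xi=0$. We show that it forces the product of two Born-Jordan operators to be small whenever the symplectic form is large on the spectra of their symbols. We then argue by induction on scales, using the action of $GL(d,\R)$ on the cone. This strategy is borrowed from bilinear restriction theory \cite{tvv,wolff,tao2,bg}. The exponent $8/5$ also occurs in Erdo\u gan's weighted bilinear extension theorem in $\R^3$ \cite{erdogan}; see \cite{beh} for hyperbolic surfaces. No restriction theorem is used below. For $d\ge3$ many pairs of distant pieces of the cone fail to be transversal. We control them by an operator form of Lov\'asz's theta bound \cite{lovasz}.

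Section 2 fixes the notation and contains two general lemmas. Section 3 proves the estimates for products. Theorem \ref{main1} is proved in Section 4 and Theorem \ref{main2} in Section 5.

\section{Preliminaries}

\noindent\textbf{Notation.}
Points of phase space are $z=(x,\omega)$, and the dual variable is $k=(v,\xi)$. We set
\[
\sigma(k,k')=\xi\cdot v'-v\cdot\xi',\qquad q(k)=v\cdot\xi,\qquad\tilde k=(v,-\xi),
\]
so that
\begin{equation}\label{polar}
q(k+k')=q(k)+\sigma(k',\tilde k)+q(k').
\end{equation}
We write $\hat a(k)=\int e^{-2\pi i\sigma(k,z)}a(z)\,dz$ and call $\operatorname{supp}\hat a$ the \emph{spectrum} of $a$. The symbol with transform $m\hat a$ is $m(D)a$. Two kinds of multipliers will be used without further comment. If $m$ is a function $\chi\in C_c^\infty(\R^n)$ composed with an affine map, then $m(D)$ is bounded on $L^\infty$, with a bound depending only on $\chi$. If $m$ is the indicator of a half-space and $1<p<\infty$, then $m(D)$ is bounded on $L^p$, with a bound depending only on $p$.

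The operator norm on $L^2(\R^d)$ is $\|\cdot\|$, the Hilbert--Schmidt norm is $\|\cdot\|_{\HS}$, and $\langle n\rangle=1+|n|$. In the upper bounds all symbols are assumed to lie in $L^2$, unless stated otherwise.

\medskip\noindent\textbf{Born-Jordan operators.}
We refer to \cite{folland} for the Weyl calculus. The shifts $\rho(k)f(y)=e^{2\pi i\xi\cdot(y-v/2)}f(y-v)$ satisfy
\[
\rho(k)\rho(k')=e^{\pi i\sigma(k,k')}\rho(k+k').
\]
The map $c\mapsto\rho(c)=\int c(k)\rho(k)\,dk$ is unitary from $L^2(\R^{2d})$ onto the Hilbert--Schmidt class, and
\[
\OW(a)=\rho(\hat a),\qquad T_a:=\BJ(a)=\rho(\Theta\hat a).
\]
In particular $\|T_a\|_{\HS}\le\|a\|_2$ and $T_a^*=T_{\bar a}$. The integral kernel of $T_a$ is
\begin{equation}\label{kernel}
K_a(x,y)=\int_0^1\check a(x-t(x-y),x-y)\,dt,\qquad\check a(x,v)=\int a(x,\omega)e^{2\pi iv\cdot\omega}\,d\omega .
\end{equation}
The symplectic maps
\begin{equation}\label{cov}
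(v,\xi)\mapsto(Av,A^{-T}\xi)\quad(A\in GL(d,\R)),\qquad(v,\xi)\mapsto(\xi,-v)
\end{equation}
preserve $\Theta$. By the symplectic covariance of the Weyl calculus, we may therefore move the spectrum of $a$ by any of them. This conjugates $T_a$ by a unitary operator independent of $a$, and leaves all norms $\|a\|_p$ unchanged.

\medskip\noindent\textbf{Gaussians.}
Let $\varphi(x)=2^{d/4}e^{-\pi|x|^2}$ and $\varphi_u=\rho(u)\varphi$. For $u,u'\in\R^{2d}$ put $m=(u+u')/2$ and $h=u'-u$. Then
\[
\langle\rho(k)\varphi_u,\varphi_{u'}\rangle=e^{\pi i\sigma(u,u')}e^{2\pi i\sigma(k,m)}e^{-\pi|k-h|^2/2}.
\]
Using \eqref{theta}, \eqref{polar} and a Gaussian integration in $k-h$, we obtain
\begin{equation}\label{gauss}
\langle T_a\varphi_u,\varphi_{u'}\rangle=\int a(z)\,e_{u,h}(z)\,H_h(z-m)\,dz .
\end{equation}
Here $e_{u,h}(z)=e^{\pi i\sigma(u,u')-2\pi i\sigma(h,z-m)}$ and, with $D_t=\frac14+t^2$,
\[
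H_h(z)=\int_{-1/2}^{1/2}e^{2\pi itq(h)}G_t(z-t\tilde h)\,dt,\qquad G_t(z)=D_t^{-d/2}e^{-\frac{\pi|z|^2}{2D_t}}e^{\frac{2\pi itq(z)}{D_t}}.
\]
For $\OW(a)$, formula \eqref{gauss} holds with $G_0$ in place of $H_h$.

The next lemma is a form of the known estimates with uniformly local norms \cite{boul1,boul2}. Put $\|c\|_{(R)}=\sup_z\|c\|_{L^2(B(z,R))}$.

\begin{lemma}\label{local}
If $R\ge1$ and $c$ has spectrum in $B(0,4R)$, then $\|\OW(c)\|\lesssim\|c\|_{(R)}$.
\end{lemma}

\begin{proof}
The map $f\mapsto\langle f,\varphi_u\rangle$ is an isometry into $L^2(\R^{2d})$. So it suffices to bound the integral operator with kernel $M(u,u')=\langle\OW(c)\varphi_u,\varphi_{u'}\rangle$. We have $|M(u,u')|=|(c\,G_0(\cdot-m))^\wedge(h)|$. The norm $\|\cdot\|_{(R)}$ is translation invariant, so Bernstein's inequality $\|\partial^\alpha c\|_{(R)}\lesssim R^{|\alpha|}\|c\|_{(R)}$ holds. By Plancherel's theorem, for each cube $\mathcal Q$ of side $R$ and each $N$,
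\[
\int_{\mathcal Q}\int(1+|h|/R)^{2N}|M|^2\,dh\,dm\lesssim_N\|c\|_{(R)}^2 .
\]
Let $\mathcal Q_i=R(i+[0,1)^{2d})$, $i\in\Z^{2d}$. The block of $M$ on $\mathcal Q_i\times\mathcal Q_j$ then has Hilbert--Schmidt norm $\lesssim\langle i-j\rangle^{-N}\|c\|_{(R)}$. Take $N>2d$ and apply Schur's test.
\end{proof}

Since $\Theta$ is smooth, Lemma \ref{local} gives, for $2\le p\le\infty$,
\begin{equation}\label{trivial}
\|T_a\|\le C_R\|a\|_p\qquad\text{if $a$ has spectrum in }B(0,R).
\end{equation}

\medskip\noindent\textbf{Almost orthogonality.}
In the next lemma, the best choice of $\|B\|$ is essentially the Lov\'asz number \cite{lovasz} of the graph of almost orthogonal pairs. A related use of this number for anticommuting observables can be found in \cite{ghg}.

\begin{lemma}\label{lovasz}
Let $T_1,\dots,T_n$ be bounded operators, $B$ a complex $n\times n$ matrix and $\epsilon\ge0$. Suppose that $\|T_i^*T_j\|\le\epsilon^2$ and $\|T_iT_j^*\|\le\epsilon^2$ whenever $B_{ij}\ne1$. Then
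\[
\Big\|\sum_iT_i\Big\|\le\|B\|\max_i\|T_i\|+n(1+\|B\|)\epsilon .
\]
\end{lemma}

\begin{proof}
Let $Sf=(T_1f,\dots,T_nf)$. Writing $1=B_{ij}+(1-B_{ij})$ in $\sum_{i,j}T_i^*T_j$, we get
\[
\Big\|\sum_iT_i\Big\|^2\le\|B\|\,\|S\|^2+n^2(1+\|B\|)\epsilon^2 .
\]
Split the block matrix $SS^*=(T_iT_j^*)$ in the same way. The matrix $(B_{ij}T_iT_j^*)$ equals $\Delta(B\otimes I)\Delta^*$, where $\Delta=\operatorname{diag}(T_i)$. Hence
\[
\|S\|^2\le\|B\|\max_i\|T_i\|^2+n(1+\|B\|)\epsilon^2 .
\]
The two inequalities give the claim.
\end{proof}

\section{The Cohen kernel and products of operators}

For $\Phi\in L^2(\R^{2d}\times\R^{2d})$ and $s\in\R^{2d}$, let $\Phi_s(w)=\Phi(s+w,s-w)$. Define
\[
\Gamma(\Phi,\Psi)=4^d\int\gamma(\Phi_s,\Psi_s)\,ds,\qquad\gamma(\phi,\psi)=\iint\phi(w)\overline{\psi(w')}e^{-2\pi i\sigma(w,w')}\,dw\,dw',
\]
the last integral being understood through Plancherel's theorem. Then $|\Gamma(\Phi,\Psi)|\le\|\Phi\|_2\|\Psi\|_2$, and
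\begin{equation}\label{trace}
\tr\big(\rho(c_1)\rho(c_2)^*\rho(c_3)\rho(c_4)^*\big)=\Gamma(c_1\otimes c_3,c_2\otimes c_4).
\end{equation}
Indeed, for Schwartz functions the trace is the integral of
\[
c_1(k_1)\overline{c_2(k_2)}c_3(k_3)\overline{c_4(k_4)}\,e^{-\pi i(\sigma(k_1,k_2)+\sigma(k_3,k_4))}
\]
over $k_1+k_3=k_2+k_4$, with respect to $dk_1\,dk_2\,dk_3$. Now substitute $k_1=s+w$, $k_3=s-w$, $k_2=s+w'$ and $k_4=s-w'$.

The following estimate is the source of the gain over Weyl operators for $d\ge2$. Put
\[
\Omega(k,k')=1+|\sigma(k,k')|+|\xi\cdot v'|^{1/2}.
\]

\begin{proposition}\label{key}
For all $\Phi,\Psi\in L^2(\R^{4d})$,
\[
\big|\Gamma\big((\Theta\otimes\Theta)\Phi,(\Theta\otimes\Theta)\Psi\big)\big|\lesssim\|\Omega^{-1/2}\Phi\|_2\,\|\Omega^{-1/2}\Psi\|_2 .
\]
\end{proposition}

\begin{proof}
For $n=(n_1,n_2)\in\Z^2$ let
\[
\Sigma_n=\{(k,k'):n_1\le q(k)<n_1+1,\ n_2\le q(k')<n_2+1\}.
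\]
In the variables $k=s+w$, $k'=s-w$, let $\Omega_0=1+|\sigma(w,s)|+|q(s)|^{1/2}$.

\emph{First step.} We claim that if $\Phi$ is supported in $\Sigma_n$ and $\Psi$ in $\Sigma_{n'}$, then
\begin{equation}\label{slab}
|\Gamma(\Phi,\Psi)|\lesssim\|\Omega_0^{-1/2}\Phi\|_2\|\Omega_0^{-1/2}\Psi\|_2,
\end{equation}
uniformly in $n,n'$. Fix $s\ne0$ and let $\Sigma=\{w:(s+w,s-w)\in\Sigma_n\}$. By \eqref{polar},
\[
q(s\pm w)=q(s)\pm\sigma(w,\tilde s)+q(w).
\]
So on $\Sigma$ the function $\sigma(w,\tilde s)$ stays in an interval $I$ of length $1$, and $q(w)$ also stays in an interval of length $1$. Let $I'$ be the interval that plays the role of $I$ for $n'$.

Choose $e$ with $\sigma(e,\tilde s)=1$. Write $w=\alpha e+t\tilde s+y$, with $y$ in the symplectic complement of $e,\tilde s$, and use symplectic coordinates for $y$. Then $dw=d\alpha\,dt\,dy$, $\alpha=\sigma(w,\tilde s)$, and
\[
\sigma(w,w')=\alpha t'-t\alpha'+\sigma(y,y').
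\]
Set $\phi^\sharp(\alpha,\alpha',y)=\int\phi(\alpha,t,y)e^{2\pi it\alpha'}dt$. For $\phi=\Phi_s$ and $\psi=\Psi_s$,
\[
\gamma(\phi,\psi)=\int_I\int_{I'}\iint\phi^\sharp(\alpha,\alpha',y)\overline{\psi^\sharp(\alpha',\alpha,y')}e^{-2\pi i\sigma(y,y')}\,dy\,dy'\,d\alpha'\,d\alpha .
\]
Plancherel's theorem in $y$ gives
\begin{equation}\label{sharp}
|\gamma(\phi,\psi)|\le\|\phi^\sharp\|_{L^2(I\times I'\times\R^{2d-2})}\|\psi^\sharp\|_{L^2(I'\times I\times\R^{2d-2})}.
\end{equation}

Fix $(\alpha,y)$ and let $F=\{t:(\alpha,t,y)\in\Sigma\}$. By either Plancherel's theorem or the Cauchy--Schwarz inequality in $t$,
\[
\int_{I'}|\phi^\sharp(\alpha,\alpha',y)|^2\,d\alpha'\le\min(1,|F|)\int|\phi(\alpha,t,y)|^2\,dt .
\]
Let $w$ be any point of $\Sigma$ on this line. Since
\[
q(w+t\tilde s)-q(w)=t\,\sigma(w,s)-t^2q(s),
\]
a translate of $F$ is contained in $\{t:|bt+ct^2|\le1\}$, where $b=\sigma(w,s)$ and $c=-q(s)$. This set has measure $\lesssim|c|^{-1/2}$. It also has measure $\lesssim|b|^{-1}$. Indeed, either $|b+ct|\ge|b|/2$ and then $|t|\le2/|b|$, or $|ct|\ge|b|/2$ and then $|t+b/c|\le2/|b|$.

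Hence $\min(1,|F|)\lesssim\Omega_0^{-1}$ at every point of $\Sigma$ on the line. So the right side of \eqref{sharp} is $\lesssim\|\Omega_0^{-1/2}\phi\|_2\|\Omega_0^{-1/2}\psi\|_2$. Integrating in $s$ gives \eqref{slab}.

\emph{Second step.} We have $\sigma(k,k')=2\sigma(w,s)$ and
\[
2\,\xi\cdot v'=4q(s)-q(k)-q(k')+\sigma(k,k').
\]
Thus $\Omega\lesssim(\langle n_1\rangle\langle n_2\rangle)^{1/2}\Omega_0$ on $\Sigma_n$. Also $|\Theta\otimes\Theta|\lesssim(\langle n_1\rangle\langle n_2\rangle)^{-1}$ there. For general $\Phi$ it follows that
\begin{align*}
\sum_n\|\Omega_0^{-1/2}(\Theta\otimes\Theta)\Phi\|_{L^2(\Sigma_n)}&\lesssim\sum_n(\langle n_1\rangle\langle n_2\rangle)^{-3/4}\|\Omega^{-1/2}\Phi\|_{L^2(\Sigma_n)}\\
&\lesssim\|\Omega^{-1/2}\Phi\|_2 .
\end{align*}
We conclude by summing \eqref{slab} over $n$ and $n'$.
\end{proof}

We say that two symbols $a,b$ are \emph{$\lambda$-transversal} if
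\[
\max\{|\sigma(k,k')|,|q(k)|,|q(k')|\}\ge\lambda\qquad\text{for all }k\in\operatorname{supp}\hat a,\ k'\in\operatorname{supp}\hat b .
\]
This property is unchanged when either symbol is conjugated. Note that $a$ is $\lambda$-transversal to itself if $|q|\ge\lambda$ on its spectrum.

\begin{corollary}\label{product}
If $\lambda\ge1$ and $a,b$ are $\lambda$-transversal, then
\[
\|T_aT_b\|_{\HS}\lesssim\lambda^{-1/2}\|a\|_2\|b\|_2 .
\]
\end{corollary}

\begin{proof}
Where $|q|\ge\lambda$ we have $|\Theta|\le1/\lambda$, so these parts of the spectra contribute $O(\lambda^{-1}\|a\|_2\|b\|_2)$. After removing them, $\Omega\ge\lambda$ wherever $\hat b\otimes\hat{\bar a}\neq0$. Apply \eqref{trace} and Proposition \ref{key} to $\|T_aT_b\|_{\HS}^2=\tr(T_bT_b^*T_{\bar a}T_{\bar a}^*)$.
\end{proof}

We next localize this estimate in phase space.

\begin{proposition}\label{bilinear}
Let $2\le p\le\infty$. Suppose that $a,b$ have spectra in $\{|v|\le R_1,\ |\xi|\le R_2\}$, where $\Lambda=R_1R_2\ge1$, and that they are $\lambda$-transversal with $\lambda\ge12\Lambda^{1/2}$. Then
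\[
\|T_aT_b\|\lesssim\lambda^{-1/2}\Lambda^{d(1-2/p)}\|a\|_p\|b\|_p .
\]
\end{proposition}

\begin{proof}
By \eqref{cov} we may take $R_1=R_2=R=\Lambda^{1/2}$. We may assume $\|a\|_p=\|b\|_p=1$. Then $\lambda\le2R^2$, and $\|a\|_\infty,\|b\|_\infty\lesssim R^d$ by Bernstein's inequality.

Fix $\chi\in C_c^\infty(\R^{2d})$ equal to $1$ on $B(0,3)$. The Weyl symbol $c$ of $T_aT_b$ has spectrum in $B(0,4R)$ and equals
\[
c(z)=\iint\mathcal G(z_1,z_2)\,a(z-z_1)\,b(z-z_2)\,dz_1\,dz_2,
\]
where
\[
\mathcal G(z_1,z_2)=\iint\chi(\tfrac kR)\chi(\tfrac{k'}R)\Theta(k)\Theta(k')e^{\pi i\sigma(k,k')+2\pi i\sigma(k,z_1)+2\pi i\sigma(k',z_2)}\,dk\,dk'.
\]
Clearly $|\mathcal G|\lesssim R^{4d}$. Insert \eqref{theta} and dilate $k,k'$ by $R$. The phase becomes $R^2$ times a quadratic form with bounded coefficients, plus a linear form of size $\asymp R|Z|$, where $Z=(z_1,z_2)$. Integration by parts gives a constant $C_0$ such that
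\[
|\mathcal G(Z)|\lesssim_NR^{4d}(R|Z|)^{-N}\qquad\text{for }|Z|\ge C_0R\text{ and all }N.
\]

Fix $z_0$. Let $\psi$ be a Schwartz function with integral $1$ and spectrum in $B(0,1)$, and put $\phi=\psi*1_{B(z_0,(C_0+2)R)}$. Then $|\phi|\lesssim1$, $\|\phi\|_1\lesssim R^{2d}$, and $|1-\phi|\lesssim_NR^{-N}$ on $B(z_0,(C_0+1)R)$. The Weyl symbol $c_0$ of $T_{\phi a}T_{\phi b}$ is given by the same kernel $\mathcal G$. Therefore $|c-c_0|\lesssim_NR^{-N}$ on $B(z_0,R)$, for every $N$.

Multiplication by $\phi$ enlarges the spectra by at most $1$, which changes $\sigma$ and $q$ by at most $6R$. So $\phi a$ and $\phi b$ are $\lambda/2$-transversal. By Corollary \ref{product} and H\"older's inequality,
\[
\|c_0\|_2\lesssim\lambda^{-1/2}\|\phi a\|_2\|\phi b\|_2\lesssim\lambda^{-1/2}R^{2d(1-2/p)} .
\]
The same bound follows for $\|c\|_{(R)}$, and Lemma \ref{local} applies.
\end{proof}

The last estimate of this section separates different scales.

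\begin{lemma}\label{scales}
Suppose that one of the $2d$ coordinates of $k$ has modulus at most $\alpha$ on the spectrum of $a$, and at least $\beta$ on the spectrum of $b$. Then
\[
\|T_aT_b\|+\|T_bT_a\|\lesssim(\alpha/\beta)^{1/2}\|a\|_2\|b\|_2 .
\]
\end{lemma}

\begin{proof}
By \eqref{cov} we may assume that the coordinate is $v_1$. Taking adjoints, it suffices to treat $T_aT_b$. Let $\chi_n$ be the indicator of the slab $n\alpha\le x_1<(n+1)\alpha$. By \eqref{kernel},
\[
\|\chi_nT_b\|_{\HS}^2\le\iint|\check b(x,v)|^2\int_0^1\chi_n(x+tv)\,dt\,dx\,dv\le\frac\alpha\beta\|b\|_2^2 .
\]
The function $T_a\chi_nT_bf$ is supported in the slabs with indices $n-1,n,n+1$. Hence
\[
\|T_aT_bf\|_2^2\le3\sum_n\|T_a\chi_n\|_{\HS}^2\|\chi_nT_bf\|_2^2\le\frac{3\alpha}\beta\|a\|_2^2\|b\|_2^2\|f\|_2^2 .\qedhere
\]
\end{proof}

\section{Symbols in H\"older and Besov spaces}

We prove Theorem \ref{main1}, starting with the sufficient conditions. Dimension one is elementary.

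\begin{proposition}\label{dimone}
Let $d=1$ and $\alpha>0$. If $a$ has spectrum in $\{\alpha\le v\le4\alpha\}$, then $\|T_a\|\lesssim\|a\|_\infty$, uniformly in $\alpha$.
\end{proposition}

\begin{proof}
By \eqref{cov} take $\alpha=1$. Define $b$ by $\hat b=\hat a/v$, so that $\|b\|_\infty\lesssim\|a\|_\infty$. By \eqref{kernel},
\[
K_a(x,y)=\int_y^x\check b(r,x-y)\,dr,
\]
and this vanishes unless $1\le x-y\le4$. Let $M_r$ be the Fourier multiplier on $L^2(\R)$ with symbol $b(r,\cdot)$. Then
\[
\langle T_af,g\rangle=\int\big\langle M_r(f1_{[r-4,r]}),\,g1_{[r,r+4]}\big\rangle\,dr .
\]
By the Cauchy--Schwarz inequality, this is at most $4\|b\|_\infty\|f\|_2\|g\|_2$ in modulus.
\end{proof}

In higher dimensions we prove an estimate in which the two variables may have different bandwidths.

\begin{theorem}\label{band}
Let $d\ge2$ and $\beta=(2d-1)/4$. If $a$ has spectrum in $\{|v|\le R_1,\ |\xi|\le R_2\}$ and $R_1R_2\ge1$, then
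\[
\|T_a\|\lesssim(R_1R_2)^\beta\|a\|_\infty .
\]
\end{theorem}

The main step concerns a neighbourhood of one point of the cone. Write $v=(v_1,v_*,v_d)$ and $\eta=(\eta_1,\eta_*,\eta_d)$, with $v_*,\eta_*\in\R^{d-2}$. The middle variables are absent if $d=2$. For an integer $L\ge2$, let $E_\Lambda$ be the set of points $(v,\Lambda\eta)$ such that
\[
|v_1-1|\le L^{-2},\qquad|\eta_d-1|\le L^{-2},
\]
and all the other coordinates of $v$ and $\eta$ lie in $[-1,1]$. Let $\mathcal N(\Lambda)$ be the supremum of $\|T_a\|$ over symbols with spectrum in $E_\Lambda$ and $\|a\|_\infty\le1$. By \eqref{trivial}, it is bounded when $\Lambda$ is bounded.

\begin{proposition}\label{cap}
If $L$ is fixed large enough, depending on $d$, then $\mathcal N(\Lambda)\lesssim\Lambda^\beta$ for $\Lambda\ge1$.
\end{proposition}

\begin{proof}
In this proof the implicit constants, and the constants $C,C_1,C_2$, depend only on $d$. The constants $C_L$ may also depend on $L$. Let $a$ have spectrum in $E_\Lambda$ and $\|a\|_\infty\le1$. We assume $\Lambda\ge\Lambda_L$, with $\Lambda_L\geq L^2$ so large that Proposition \ref{bilinear} applies on $E_\Lambda$ with $\lambda=\Lambda L^{-2}$.

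\emph{First step: decomposition.} Choose $\phi\in C_c^\infty((-1,1))$ with $\sum_{n\in\Z}\phi(\cdot-n)=1$, and use the same letter for its tensor powers. For
\[
\nu=(y,\zeta,t,r),\qquad y,\zeta\in L^{-1}\Z^{d-2},\quad t,r\in L^{-2}\Z,
\]
let $a_\nu=m_\nu(D)a$, where
\begin{align*}
m_\nu(v,\Lambda\eta)={}&\phi\big(L(v_*-y)\big)\,\phi\big(L^2(v_d+\zeta\cdot(v_*-y)-t)\big)\\
&\times\phi\big(L(\eta_*-\zeta)\big)\,\phi\big(L^2(\eta_1+y\cdot(\eta_*-\zeta)-r)\big).
\end{align*}
Then $a=\sum a_\nu$ and $\|a_\nu\|_\infty\le C$. We keep only the indices with $a_\nu\ne0$. They satisfy $|\nu|\le C$, so there are at most $C_L$ of them. On the spectrum of $a_\nu$,
\[
q/\Lambda=v_1\eta_1+v_*\cdot\eta_*+v_d\eta_d=t+r+y\cdot\zeta+O(L^{-2}).
\]
Hence, for a suitable $C_1$, either $|q|\ge\Lambda L^{-2}$ on this spectrum, or
\begin{equation}\label{oncone}
|t+r+y\cdot\zeta|\le C_1L^{-2}.
\end{equation}
In the first case, Proposition \ref{bilinear} for the pair $\bar a_\nu,a_\nu$ gives $\|T_{a_\nu}\|\le C_L\Lambda^\beta$. From now on we consider only indices satisfying \eqref{oncone}.

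\emph{Second step: rescaling.} Let $\ell=L/C_2$ with $C_2\geq1$, and define $A\in GL(d,\R)$ by
\[
Av=\big(v_1,\ \ell(v_*-v_1y),\ \ell^2(v_d+\zeta\cdot(v_*-v_1y)-tv_1)\big).
\]
Taking scalar products, one checks that
\[
\ell^2A^{-T}\eta=\big(\ell^2(\eta_1+y\cdot\eta_*+t\eta_d),\ \ell(\eta_*-\eta_d\zeta),\ \eta_d\big).
\]
On the spectrum of $a_\nu$, the two expressions multiplied by $\ell$ are $O(L^{-1})$. The two multiplied by $\ell^2$ are $O(L^{-2})$; for the second of them we use \eqref{oncone}. So if $C_2$ is large, the map \eqref{cov} sends this spectrum into $E_{\Lambda/\ell^2}$. Therefore
\begin{equation}\label{piece}
\|T_{a_\nu}\|\le C\,\mathcal N(\Lambda/\ell^2).
\end{equation}

\emph{Third step: the matrix $B$.} Put $\theta_\nu=t-r$ and
\[
\sigma_{\nu\nu'}=\theta_{\nu'}-\theta_\nu+\zeta\cdot y'-\zeta'\cdot y .
\]
For $k,k'$ in the spectra of $a_\nu,a_{\nu'}$ we have $|\sigma(k,k')/\Lambda-\sigma_{\nu\nu'}|\le C/L$. Choose $\psi\in C_c^\infty(\R)$, independent of $L$, equal to $1$ on $[-C-1,C+1]$ and with vanishing moments up to order $d$. Set
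\[
B_{\nu\nu'}=\psi(L\sigma_{\nu\nu'}).
\]
If $B_{\nu\nu'}\ne1$, then $a_\nu$ and $a_{\nu'}$ are $\Lambda/L$-transversal. By Proposition \ref{bilinear},
\begin{equation}\label{offdiag}
\|T_{a_\nu}^*T_{a_{\nu'}}\|+\|T_{a_\nu}T_{a_{\nu'}}^*\|\le C_L\Lambda^{2\beta}\qquad\text{whenever }B_{\nu\nu'}\neq1.
\end{equation}
We claim that
\begin{equation}\label{normB}
\|B\|\le CL^{d-1}.
\end{equation}
Given sequences $(x_\nu)$ and $(x'_\nu)$, let
\[
X_{y,\zeta}(s)=\sum_{t,r}x_\nu e^{-2\pi isL\theta_\nu},\qquad X'_{y,\zeta}(s)=\sum_{t,r}x'_\nu e^{2\pi isL\theta_\nu}.
\]
With $\mathcal F$ the Fourier transform on $\R$,
\[
\sum_{\nu,\nu'}B_{\nu\nu'}x_\nu x'_{\nu'}=\int\mathcal F\psi(s)\sum_{y,\zeta,y',\zeta'}X_{y,\zeta}(s)X'_{y',\zeta'}(s)\,e^{2\pi isL(\zeta\cdot y'-\zeta'\cdot y)}\,ds .
\]
The inner matrix is, up to the order of its columns, a submatrix of a tensor product of $2d-4$ matrices $(e^{\pm2\pi isnn'/L})_{|n|,|n'|\le2L}$. To bound one factor, majorize the sum over $n$ by a smooth one and apply Poisson summation and Schur's test. The square of its norm is then at most
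\[
CL\sum_{|j|\le4L}\big(1+L\operatorname{dist}(sj/L,\Z)\big)^{-2}\lesssim L(1+|s|)(1+|s|^{-1}).
\]
The last inequality holds because the points $sj/L$ have spacing $|s|/L$ and lie in an interval of length $8|s|$. So the inner matrix has norm $\lesssim L^{d-2}(|s|+|s|^{-1})^{d-2}$. By the moment conditions,
\[
|\mathcal F\psi(s)|\,(|s|+|s|^{-1})^{d-2}\lesssim(1+s^2)^{-1}.
\]

For fixed $(y,\zeta)$, condition \eqref{oncone} allows $O(1)$ values of $r$ for each $t$, and gives $\theta_\nu=2t+y\cdot\zeta+O(L^{-2})$. So an interval of length $1/L$ contains $\theta_\nu$ for $O(L)$ of these indices. Summing over the indices with this $(y,\zeta)$,
\[
\int\frac{|X_{y,\zeta}(s)|^2}{1+s^2}\,ds=\pi\sum_{\nu,\nu'}x_\nu\overline{x_{\nu'}}\,e^{-2\pi L|\theta_\nu-\theta_{\nu'}|}\lesssim L\sum_\nu|x_\nu|^2 .
\]
The same holds for $X'$. Now \eqref{normB} follows from the Cauchy--Schwarz inequality.

\emph{Fourth step: induction.} Lemma \ref{lovasz} and \eqref{piece}--\eqref{normB} give
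\[
\mathcal N(\Lambda)\le CL^{d-1}\mathcal N(\Lambda/\ell^2)+C_L\Lambda^\beta,\qquad\Lambda\ge\Lambda_L .
\]
Since $2\beta=d-\frac12$, we have $CL^{d-1}\ell^{-2\beta}\lesssim L^{-1/2}$. Fix $L$ so that $CL^{d-1}\ell^{-2\beta}\le\frac12$ and $\ell\ge2$. Iterating until the argument falls in $[1,\Lambda_L]$ shows that $\Lambda^{-\beta}\mathcal N(\Lambda)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{band}]
Let $\mathcal M(\Lambda)$ be the supremum of $\|T_a\|$ over symbols with $\|a\|_\infty\le1$ and spectrum in $\{(v,\Lambda\eta):|v|,|\eta|\le1\}$. By \eqref{cov}, the best constant in the theorem is $\mathcal M(R_1R_2)$.

Let $\chi\in C_c^\infty(B(0,1))$ equal $1$ on $B(0,\frac12)\subset\R^d$, and let $0<\delta<\frac12$. The parts of $a$ cut out by $\chi(v/\delta)$ and by $(1-\chi(v/\delta))\chi(\eta/\delta)$ contribute at most $C\mathcal M(\delta\Lambda)$, with $C$ independent of $\delta$.

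For the remaining part, $(v,\eta)$ lies in the compact set $\delta/2\le|v|,|\eta|\le1$. A point of this set with $v\cdot\eta\ne0$ has a neighbourhood on which $|q|\gtrsim\Lambda$, so that Proposition \ref{bilinear} applies for large $\Lambda$. If $v\cdot\eta=0$, complete $v$ to a basis of $\eta^\perp$ and add a vector whose scalar product with $\eta$ is $1$. This gives $A$ with $(Av,A^{-T}\eta)=(e_1,e_d)$, an interior point of $E_1$. So Proposition \ref{cap} applies in a neighbourhood of $(v,\eta)$. A finite smooth partition of unity in $(v,\eta)$, independent of $\Lambda$, now yields
\[
\mathcal M(\Lambda)\le C\mathcal M(\delta\Lambda)+C_\delta\Lambda^\beta
\]
for all sufficiently large $\Lambda$. Choose $\delta$ with $C\delta^\beta\le\frac12$, iterate, and use \eqref{trivial}.
\end{proof}

\begin{proof}[Proof of \eqref{cvest}]
Let $a=\sum_{j\ge0}a_j$ be a Littlewood--Paley decomposition, so that $\|a\|_{B^s_{\infty,1}}\asymp\sum2^{js}\|a_j\|_\infty$. It suffices to show that $\|T_{a_j}\|\lesssim2^{js_d}\|a_j\|_\infty$.

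We may assume $a_j\in L^2$. Indeed, multiply it by $\phi(\epsilon\,\cdot)$, where $\hat\phi\in C_c^\infty$ and $\phi(0)=1$, and let $\epsilon\to0$ in the weak definition of the operator. For $d\ge2$ we then apply Theorem \ref{band}. For $d=1$ and $j=0$ we use \eqref{trivial}. For $d=1$ and $j\ge1$, we split the annulus smoothly into a bounded number of pieces, on each of which one of $\pm v,\pm\xi$ lies in an interval $[\alpha,4\alpha]$. Proposition \ref{dimone} and \eqref{cov} apply to each piece.
\end{proof}

We turn to the necessary conditions. They rest on the interference terms that survive the convolution with $\Theta_\sigma$.

\begin{lemma}\label{tube}
There is $c>0$ with the following property. If $q(h)=0$ and $|h|\ge1$, then $\operatorname{Re}H_h\ge c/|h|$ on the $c$-neighbourhood of the segment $\{t\tilde h:|t|\le\frac12\}$.
\end{lemma}

\begin{proof}
Since $q(\tilde h)=0$, at a point of the segment the integrand defining $H_h$ is positive. It is $\gtrsim1$ on a $t$-interval of length $1/(2|h|)$. Moreover, the Gaussian decay of $\nabla G_t$ gives $|\nabla H_h|\lesssim1/|h|$ everywhere.
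\end{proof}

\begin{proposition}\label{counter}
\emph{(a)} If $d=1$, the estimate $\|T_a\|\lesssim\|a\|_\infty$ fails.

\emph{(b)} If $d\ge2$, the estimate $\|T_a\|\lesssim\|a\|_{C^{d-1/2}}$ fails. So does the estimate $\|T_a\|\lesssim\|a\|_p$ for $p>4d/(2d-1)$.
\end{proposition}

\begin{proof}
We use Bessel's inequality $\|\sum c_u\varphi_u\|_2^2\lesssim\sum|c_u|^2$, valid for $1$-separated sets of points $u$. All the $\epsilon$'s below are independent random signs.

(a) Let $f=\sum_{n=1}^N\epsilon_n\varphi_{(n,0)}$ and $g=\sum_{n=1}^N\epsilon'_n\varphi_{(n,0)}$. By \eqref{gauss} and Lemma \ref{tube}, for $n<n'$,
\[
|Q(\varphi_{(n',0)},\varphi_{(n,0)})|\gtrsim(n'-n)^{-1}\qquad\text{on }[n,n']\times[-c,c].
\]
For $z\in[N/3,2N/3]\times[-c,c]$, Khintchine's inequality in both sets of signs gives
\[
\mathbb E|Q(g,f)(z)|\gtrsim\Big(\sum_{1\le r\le N/4}r\cdot r^{-2}\Big)^{1/2}\gtrsim(\log N)^{1/2}.
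\]
So for some signs $\|Q(g,f)\|_1\gtrsim N(\log N)^{1/2}$, while $\|f\|_2\|g\|_2\lesssim N$. The claim follows by duality.

(b) Let $N=2^J$, and let $R$ run over $1,2,4,\dots,N$. Put $e=(e_2,-e_1)\in\R^{2d}$ and $F=\{ne:n=1,\dots,N\}$. Let $\mathcal H_R$ be the set of vectors
\[
h=(h^{(1)},h^{(2)})=\big((r,\,j,\,y),\ (-j-y\cdot\zeta/r,\ r,\ \zeta)\big)
\]
with $r,j\in\Z$, $y,\zeta\in\Z^{d-2}$, $R\le r<2R$ and $|j|,|y|,|\zeta|\le R$. They satisfy $q(h)=0$ and $|h|\asymp R$. Adding $e$ to $h$ replaces $j$ by $j+1$. Hence, with $F_R=F+\mathcal H_R$,
\[
\#\mathcal H_R\asymp R^{2d-2},\qquad\#F_R\asymp NR^{2d-3}.
\]
The sets $F,F_1,F_2,F_4,\dots$ are disjoint, and their union is $1$-separated.

For $u=ne\in F$ and $h\in\mathcal H_R$, consider the segment
\[
S_{u,h}=\{u+(\tau h^{(1)},(1-\tau)h^{(2)}):\tfrac23\le\tau\le\tfrac34\}.
\]
It is a part of the segment $u+\frac12h+[-\frac12,\frac12]\tilde h$. A point $z=(x,\omega)\in S_{u,h}$ satisfies $q(z-ne)=0$, $x_1=\tau r$ and $\omega_2=(1-\tau)r$. It therefore determines the parameters:
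\[
n=\frac{q(z)}{\omega_2-x_1},\qquad\tau=\frac{x_1}{x_1+\omega_2},\qquad h=\Big(\frac{x-ne_2}{\tau},\frac{\omega+ne_1}{1-\tau}\Big).
\]
These formulas define a map $z\mapsto(n,h)$ that is smooth and homogeneous of degree one on $\{x_1>\omega_2>0\}$. Its differential is invariant under translations along $e$. On $S_{u,h}$ we have $\omega_2\ge R/4$, $x_1-\omega_2\ge R/3$ and $|z-u|\lesssim R$. So the differential is uniformly bounded on a neighbourhood of fixed size of all the segments. Distinct pairs $(n,h)$ are $1$-separated. It follows that distinct segments are at distance $\gtrsim1$ from each other.

Choose smooth functions $0\le\theta_{u,h}\le1$ with uniformly bounded derivatives, equal to $1$ on the $c'$-neighbourhood of $S_{u,h}$ and supported in its $2c'$-neighbourhood. If $c'$ is small, the supports are disjoint. By \eqref{gauss} and Lemma \ref{tube}, the symbols $b_{u,h}=\theta_{u,h}\overline{e_{u,h}}$ then satisfy
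\[
\operatorname{Re}\langle T_{b_{u,h}}\varphi_u,\varphi_{u+h}\rangle\gtrsim1 .
\]
Define
\[
a_R=\sum_{u\in F}\sum_{h\in\mathcal H_R}\epsilon_u\epsilon_{u+h}b_{u,h},\qquad f=\sum_{u\in F}\epsilon_u\varphi_u,\qquad g_R=\sum_{u'\in F_R}\epsilon_{u'}\varphi_{u'} .
\]
For all signs, $|\partial^\alpha a_R|\lesssim_\alpha R^{|\alpha|}$. By independence,
\begin{equation}\label{mean}
\mathbb E\operatorname{Re}\langle T_{a_R}f,g_R\rangle\gtrsim NR^{2d-2},\qquad\mathbb E\langle T_{a_R}f,g_{R'}\rangle=0\quad(R'\ne R).
\end{equation}

Take first $R=N$. Since $\|f\|_2\|g_N\|_2\lesssim N^{d-1/2}$, some choice of signs gives $\|T_{a_N}\|\gtrsim N^{d-1/2}$. But $a_N$ is bounded and supported in a ball of radius $O(N)$, so $\|a_N\|_p\lesssim N^{2d/p}$. This proves the assertion about $L^p$.

Finally let
\[
a=\sum_RR^{-(d-1/2)}a_R,\qquad g=\sum_RR^{-(d-3/2)}g_R .
\]
The derivative bounds give $\|a\|_{C^{d-1/2}}\lesssim1$, and Bessel's inequality gives $\|f\|_2\|g\|_2\lesssim NJ^{1/2}$. By \eqref{mean}, $\mathbb E\operatorname{Re}\langle T_af,g\rangle\gtrsim NJ$. Hence $\|T_a\|\gtrsim J^{1/2}$ for some signs, and $J$ is arbitrary.
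\end{proof}

If $T_a$ is bounded for every $a$ in a Banach space continuously embedded in $\mathcal S'$, then $a\mapsto T_a$ is continuous, by the closed graph theorem. So Proposition \ref{counter} provides an unbounded operator with symbol in $C^{d-1/2}$ if $d\ge2$, and in $L^\infty\subset B^0_{\infty,\infty}$ if $d=1$. Since $C^s\subset B^{s_d}_{\infty,1}$ for $s>s_d$, the proof of Theorem \ref{main1} is complete.

\section{Symbols in Lebesgue spaces}

The necessary conditions in Theorem \ref{main2} are contained in Proposition \ref{counter}. To prove the sufficient ones it is enough, by density, to consider $a\in L^2\cap L^p$.

For $d\le2$ we first reduce to one dyadic block. Let $\mathcal C\subset\R^{2d}$ be a finite intersection of half-spaces, and let $k^{(1)},\dots,k^{(n)}$ be some of the coordinates of $k$. For $j\in\Z^n$, let $P_j$ be the multiplier operator given by the indicator of
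\[
\{k\in\mathcal C:\ 2^{j_i}\le|k^{(i)}|<2^{j_i+1},\ i=1,\dots,n\}.
\]

\begin{lemma}\label{sum}
Let $2<p<p_1<\infty$. If $\|T_{P_ja}\|\lesssim\|a\|_{p_1}$ uniformly in $j$, then $\|T_{1_{\mathcal C}(D)a}\|\lesssim\|a\|_p$.
\end{lemma}

\begin{proof}
The operators $T_{P_j\bar a}^*T_{P_{j'}b}$ and $T_{P_{j'}b}T_{P_j\bar a}^*$ are bilinear in $(a,b)$. By assumption their norms are $\lesssim\|a\|_{p_1}\|b\|_{p_1}$. By Lemma \ref{scales} they are also $\lesssim2^{-\max_i|j_i-j_i'|/2}\|a\|_2\|b\|_2$. Bilinear Riesz--Thorin interpolation, applied to their matrix coefficients, gives the bound $2^{-\epsilon|j-j'|}\|a\|_p\|b\|_p$ for some $\epsilon>0$. The Cotlar--Stein lemma \cite[Chapter VII]{stein} then bounds all finite sums of the $T_{P_ja}$ by $C\|a\|_p$. These sums converge to $T_{1_{\mathcal C}(D)a}$ in Hilbert--Schmidt norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} (i)]
Let $\chi\in C_c^\infty((\frac34,3))$ equal $1$ on $[1,2]$, and put $m_j(k)=\chi(2^{-j}v)$. The map $a\mapsto T_{m_j(D)a}$ is uniformly bounded for the $L^2$ norm and, by Proposition \ref{dimone}, for the $L^\infty$ norm. By interpolation it is uniformly bounded for the $L^{p_1}$ norm, $2<p_1<\infty$. Take $\mathcal C=\{v\ge0\}$ and $k^{(1)}=v$. Since $P_j=m_j(D)P_j$, Lemma \ref{sum} applies. The half-plane $v\le0$ is treated by \eqref{cov}.
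\end{proof}

In dimension two the induction on scales has no power to spare, so we cannot lose a constant factor at each step. We avoid this loss by averaging over partitions with thin gaps, a device taken from \cite{tao1}. Let
\[
S_\Lambda=\{(v,\xi)\in\R^4:\ 1\le v_1\le2,\ 0\le v_2\le v_1,\ \Lambda\le\xi_2\le2\Lambda\}.
\]

\begin{proposition}\label{dimtwo}
Let $d=2$ and $2<p<8/3$. If $a$ has spectrum in $S_\Lambda$, then $\|T_a\|\lesssim\|a\|_p$, uniformly in $\Lambda>0$.
\end{proposition}

\begin{proof}
Put $\kappa=4/p-3/2\in(0,\frac12)$. The exponent $d(1-2/p)$ in Proposition \ref{bilinear} is then $\frac12-\kappa$. Let $\Lambda_0$ be a large constant depending on $p$.

\emph{First step: truncation in $\xi_1$.} Let $b$ have spectrum in $S_\mu$, and put $\mu_0=\max(\mu,\Lambda_0)$. Let $b^\flat$ be the part of $b$ with $|\xi_1|<8\mu_0$. If $\lambda\ge8\mu_0$, then $|q|\ge\lambda/2$ on the part of $S_\mu$ where $\lambda\le|\xi_1|\le2\lambda$. By Proposition \ref{bilinear}, the corresponding operator has norm $\lesssim\lambda^{-\kappa/2}\|b\|_p$. Summing over dyadic $\lambda$,
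\begin{equation}\label{flat}
\|T_b-T_{b^\flat}\|\lesssim\mu_0^{-\kappa/2}\|b\|_p .
\end{equation}
Together with \eqref{trivial}, this proves the proposition for $\Lambda\le\Lambda_0$.

\emph{Second step: one scale.} Fix $a$ with spectrum in $S_\Lambda$ and $\|a\|_p=1$. For $I\subset[0,1]$, let $a_I$ be the part of $a$ with $v_2/v_1\in I$. When $I$ is an interval, $\|a_I\|_p\lesssim1$. For $0<\delta\le1$ define
\[
\mathcal A(\delta)=\sup\{\|T_{a_I}\|:\ I\subset[0,1]\text{ an interval},\ |I|\le\delta\}.
\]
If $I\subset[\alpha,\alpha+\delta]$, the map
\begin{equation}\label{resc}
(v,\xi)\mapsto\big(v_1,\ (v_2-\alpha v_1)/\delta,\ \xi_1+\alpha\xi_2,\ \delta\xi_2\big)
\end{equation}
is of the form \eqref{cov}, and it sends the spectrum of $a_I$ into $S_\mu$ with $\mu=\delta\Lambda$. In particular, $\mathcal A(\delta)\lesssim1$ when $\mu\le\Lambda_0$.

Suppose $\mu>\Lambda_0$, and let $\epsilon=\mu^{-\kappa}$. For $0\le h\le\delta/2$ put $U_h=h+\frac\delta2(\Z+[0,1-\epsilon])$. Then
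\begin{equation}\label{average}
(1-\epsilon)\,a_I=\frac2\delta\int_0^{\delta/2}a_{I\cap U_h}\,dh .
\end{equation}
The set $I\cap U_h$ consists of at most three intervals $I_i$ of length at most $\delta/2$, separated by gaps of length $\epsilon\delta/2$. Let $b_i$ be obtained from $a_{I_i}$ by the map \eqref{resc}, so that $\|T_{b_i}\|\le\mathcal A(\delta/2)$. We have the identity
\[
\sigma(k,k')=(v_1'\xi_2+v_1\xi_2')\Big(\frac{v_2'}{v_1'}-\frac{v_2}{v_1}\Big)+\frac{v_1'}{v_1}q(k)-\frac{v_1}{v_1'}q(k').
\]
For $i\ne j$ it shows that $|\sigma(k,k')|+2|q(k)|+2|q(k')|\ge\epsilon\mu$ on the spectra of $b_i$ and $b_j$. So $b_i^\flat$ and $b_j^\flat$ are $\epsilon\mu/5$-transversal. Their spectra lie in $\{|v|\le3,\ |\xi|\le10\mu\}$. Since $\kappa<\frac12$ and $\Lambda_0$ is large, Proposition \ref{bilinear} applies and gives
\[
\|T_{b_i^\flat}^*T_{b_j^\flat}\|+\|T_{b_i^\flat}T_{b_j^\flat}^*\|\lesssim\epsilon^{-1/2}\mu^{-\kappa}=\mu^{-\kappa/2}.
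\]
Apply Lemma \ref{lovasz} with $B$ the identity matrix, and then \eqref{flat} and \eqref{average}. We obtain
\[
\mathcal A(\delta)\le(1-\mu^{-\kappa})^{-1}\big(\mathcal A(\delta/2)+C\mu^{-\kappa/4}\big),\qquad\mu=\delta\Lambda>\Lambda_0 .
\]

\emph{Third step: iteration.} Use this inequality for $\delta=1,\frac12,\frac14,\dots$ until $\delta\Lambda\le\Lambda_0$. The product of the factors $(1-\mu^{-\kappa})^{-1}$ and the sum of the terms $\mu^{-\kappa/4}$ are bounded independently of $\Lambda$. Hence $\|T_a\|\le\mathcal A(1)\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} (ii)]
Choose $p_1\in(p,8/3)$. Take $\mathcal C=\{0\le v_2\le v_1,\ \xi_2\ge0\}$ and the coordinates $v_1,\xi_2$. A dilation of the form \eqref{cov} sends each dyadic block into some $S_\Lambda$. So Proposition \ref{dimtwo} and Lemma \ref{sum} give the estimate for spectra in $\mathcal C$.

The map \eqref{cov} with $Av=(v_1,v_1-v_2)$ preserves the sector $0\le v_2\le v_1$ and changes the sign of $\xi_2$. Composing with signed permutations, we see that $\R^4$ is, up to a null set, the disjoint union of $16$ images of $\mathcal C$. The claim follows.
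\end{proof}

In arbitrary dimension we show that, if $\|T_a\|$ is not too small compared with $\|a\|_2$, then a substantial part of $T_a$ comes from a single box of controlled size. The box is found one direction at a time. Fix a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\frac12]$, with $\chi(t)+\chi(1/t)=1$ for $t>0$. It vanishes on $[2,\infty)$.

\begin{lemma}\label{step}
There is $C_0$ with the following property. Let $\|b\|_2\le1$, $\|T_b\|\ge\mu>0$ and $M\ge C_0\mu^{-16}$. Let $P\ne0$ be an orthogonal projection in $\R^d$. Then the spectrum of $b$ contains a point $(v',\xi')$ such that $Pv'\ne0$ and
\[
\|T_{m_{v'}(D)b}\|\ge\mu^4/8,\qquad\text{where}\quad m_{v'}(v,\xi)=\chi\Big(\frac{|Pv|}{|Pv'|}\Big)\chi\Big(\frac{|\xi\cdot v'|}M\Big).
\]
\end{lemma}

\begin{proof}
Let $\Phi=\Theta\hat b\otimes\Theta\hat b$. By \eqref{trace}, $\Gamma(\Phi,\Phi)=\tr\big((T_bT_b^*)^2\big)\ge\mu^4$. Put
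\[
m_0(k,k')=\chi(|Pv|/|Pv'|),\qquad m(k,k')=m_{v'}(k).
\]
The form $\Gamma$ is unchanged when $k$ and $k'$ are exchanged in both of its arguments. Also $\Phi$ is symmetric, and $m_0(k,k')+m_0(k',k)=1$ almost everywhere. Hence $\Gamma(m_0\Phi,\Phi)=\frac12\Gamma(\Phi,\Phi)$.

Where $m\neq m_0$ we have $\Omega\ge(M/2)^{1/2}$. So Proposition \ref{key} gives $|\Gamma((m_0-m)\Phi,\Phi)|\lesssim M^{-1/4}$. If $C_0$ is large, it follows that
\[
|\Gamma(m\Phi,\Phi)|\ge\mu^4/4 .
\]

In terms of the integral kernels $K_i$ of $\rho(c_i)$, the left side of \eqref{trace} is
\[
\int K_1(x,y)K_3(x',y')\overline{K_2(x',y)K_4(x,y')}\,dx\,dy\,dx'\,dy'.
\]
By linearity and continuity, this expression for $\Gamma$ extends from tensor products to all of $L^2(\R^{4d})$. The kernel of $\rho(c)$ at $(x',y')$ involves only the values of $c$ with $v'=x'-y'$. Writing $K^{v'}$ for the kernel of $T_{m_{v'}(D)b}$, we therefore have
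\[
\Gamma(m\Phi,\Phi)=\int K^{x'-y'}(x,y)K_b(x',y')\overline{K_b(x',y)K_b(x,y')}\,dx\,dy\,dx'\,dy'.
\]
Let $S$ be the supremum of $\|T_{m_{v'}(D)b}\|$ over the points $(v',\xi')$ of the spectrum of $b$ with $Pv'\ne0$. Integrating first in $x$ and $y$, we get
\begin{align*}
|\Gamma(m\Phi,\Phi)|&\le S\iint|K_b(x',y')|\,\|K_b(x',\cdot)\|_2\,\|K_b(\cdot,y')\|_2\,dx'\,dy'\\
&\le S\,\|K_b\|_2^3\le S .
\end{align*}
Thus $S\ge\mu^4/4$, which gives the claim.
\end{proof}

\begin{proposition}\label{inverse}
Let $d\ge2$ and $\theta=(2d\,4^d)^{-1}$. Then
\[
\|T_a\|\lesssim\|a\|_2^{1-\theta}\|a\|_\infty^\theta .
\]
\end{proposition}

\begin{proof}
Assume $\|a\|_2=1$ and $\lambda=\|T_a\|>0$. Put $\lambda_j=2(\lambda/2)^{4^j}$, so that $\lambda_0=\lambda\le1$ and $\lambda_j=\lambda_{j-1}^4/8$. Let $M=C_0\lambda_{d-1}^{-16}\asymp\lambda_d^{-4}$.

Starting from $a_0=a$, apply Lemma \ref{step} $d$ times with this $M$. At step $j$, use the projection $\Pi_j$ onto the orthogonal complement of the vectors $v^1,\dots,v^{j-1}$ already chosen, and call the new vector $v^j$. This gives a basis $v^1,\dots,v^d$ and symbols $a_j=m_{v^j}(D)a_{j-1}$ with
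\[
\|a_j\|_2\le1,\qquad\|a_j\|_\infty\lesssim\|a\|_\infty,\qquad\|T_{a_j}\|\ge\lambda_j .
\]
On the spectrum of $a_d$,
\[
|\Pi_jv|\le2|\Pi_jv^j|,\qquad|\xi\cdot v^j|\le2M,\qquad j=1,\dots,d.
\]
Since $v^i$ comes from the spectrum of $a_{i-1}$, we also have $|\Pi_jv^i|\le2|\Pi_jv^j|$ for $i>j$.

For $(v,\xi)$ in the spectrum of $a_d$, write $v=\sum c_jv^j$. Applying $\Pi_j$ gives $|c_j|\le2+2\sum_{i>j}|c_i|$. Hence all the $c_j$ are bounded by a constant depending only on $d$. So the map \eqref{cov} with $Av^j=e_j$ sends this spectrum into $\{|v|\le C,\ |\xi|\le CM\}$. By Theorem \ref{band},
\[
\lambda_d\lesssim M^{(2d-1)/4}\|a\|_\infty\lesssim\lambda_d^{-(2d-1)}\|a\|_\infty .
\]
Thus $\lambda^{2d\,4^d}\lesssim\|a\|_\infty$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} (iii)]
We have $2<p\le2+2\theta<2/(1-\theta)$. Let $\|a\|_p=1$, and let $a_j$ be the restriction of $a$ to $\{2^j\le|a|<2^{j+1}\}$, $j\in\Z$. Then $\|a_j\|_2\lesssim2^{j(1-p/2)}$. For $j\ge0$ we use $\|T_{a_j}\|\le\|a_j\|_2$. For $j<0$, Proposition \ref{inverse} gives
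\[
\|T_{a_j}\|\lesssim2^{j(1-p(1-\theta)/2)} .
\]
Both series converge, so $\|T_a\|\lesssim1$. This completes the proof of Theorem \ref{main2}.
\end{proof}

\end{document}
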